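# Conditional Gradient Methods for Monotone Variational Inequalities over General Convex Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional gradient methods have been applied to monotone variational inequalities since Hammond's work of 1984. On general convex sets, however, their complexity in terms of the Frank–Wolfe gap, the usual computable stopping criterion, has remained open. We present an output-extrapolated conditional gradient (OexCG) method that brings this gap below $\epsilon$ with $O(1/\epsilon^2)$ linear optimization calls and $O(1/\epsilon)$ operator evaluations, for every Lipschitz monotone operator and every compact convex set. For strongly monotone operators with condition number $\kappa$, these counts become $O(\kappa/\epsilon)$ and $O(\kappa\log(1/\epsilon))$. We prove that both bounds on linear optimization are optimal for deterministic methods, up to absolute constants. We also establish rates for Hammond's original method on general sets. Its gap after $k$ steps is $O(k^{-1/(6n+5)})$ in fixed dimension $n$, where the order $1/n$ of the exponent cannot be improved, and $O(\sqrt{\log\log k/\log k})$ uniformly in the dimension.

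## 1. Introduction

The subject of this paper is the variational inequality (VI)

$$\text{find } x^*\in X \ \text{ s.t. }\ \langle F(x^*),x-x^*\rangle\ge 0,\quad\forall x\in X. \tag{1.1}$$

Here $X\subseteq\mathbb R^n$ is a compact convex set of diameter at most $D$ in the Euclidean norm. The operator $F:X\to\mathbb R^n$ satisfies

$$\|F(x)-F(y)\|\le L\|x-y\|,\qquad \langle F(x)-F(y),x-y\rangle\ge\mu\|x-y\|^2,\qquad\forall x,y\in X, \tag{1.2}$$

for some $L>0$ and $\mu\in[0,L]$. We write $\kappa:=L/\mu\in[1,\infty]$. The set is accessed through a linear optimization (LO) oracle, which returns an arbitrary point $\mathrm{LO}(c)\in\operatorname{Argmin}_{x\in X}\langle c,x\rangle$. Accuracy is measured by the Frank–Wolfe gap

$$G(x):=\max_{s\in X}\langle F(x),x-s\rangle. \tag{1.3}$$

This gap vanishes exactly at the solutions of (1.1), and computing it takes one evaluation of $F$ and one LO call. In traffic assignment, for example, LO is a shortest path computation and $G$ is the excess travel cost.

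The conditional gradient method for (1.1), known as generalized fictitious play, is

$$s_k=\mathrm{LO}(F(x_k)),\qquad x_{k+1}=x_k+\tfrac1{k+1}(s_k-x_k),\qquad k\ge0. \tag{1.4}$$

Hammond [13] conjectured that it converges for strongly monotone operators on polytopes. For matrix games it is fictitious play, whose convergence is due to Robinson [25], with a dimension-dependent rate due to Shapiro [27]. Gidel, Jebara and Lacoste-Julien [12] obtained rates for saddle point problems under additional conditions on the coupling or the geometry. Hough [15] recently proved Hammond's conjecture by showing that $G(x_k)\to0$ for monotone $C^1$ operators. He obtained rates over strongly convex sets and left open how to prove a rate without that assumption.

Other projection-free methods do have rates on general sets, but for weaker criteria. Juditsky and Nemirovski [18] and He and Harchaoui [14] use $O(1/\epsilon^2)$ LO calls to control the weak gap $G_w(x):=\max_{s\in X}\langle F(s),x-s\rangle$ or a duality gap. See also [4, 10, 11] for saddle point problems and [1] for strongly monotone operators.

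The weak gap is not efficiently computable in general, and it can be quadratically smaller than $G$, as $F(x)=x$ on $[-1,1]$ shows. The standard conversion $G\le2\sqrt{LD^2G_w}$, valid when $G_w\le LD^2$, turns these results into an $O(1/\epsilon^4)$ bound for (1.3). Anchored methods [3, 8] control $G$ at the optimal rate but require projections. The generalized Frank–Wolfe method of [5] requires a regularized subproblem in place of LO.

A related scheme is the CoexCG method of Lan, Romeijn and Zhou [21] for function constrained optimization, which builds on [2]. Its key idea is to predict the effect of the next LO output by extrapolation, so that the errors caused by the jumps of these outputs telescope. We use this idea for the operator values, and we evaluate the operator on shrinking copies of $X$. The contributions are as follows.

Firstly, we develop the OexCG method, which evaluates $F$ only at predictions of its own final output. It finds $x\in X$ with $G(x)\le\epsilon$ using $O((LD^2/\epsilon)^2)$ LO calls and $O(LD^2/\epsilon)$ evaluations of $F$, all at feasible points.

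Secondly, we show that for $\mu>0$ the same method, with different weights, needs $O(\kappa LD^2/\epsilon)$ LO calls and $O(\kappa\log(4LD^2/\epsilon))$ evaluations.

Thirdly, we prove a matching lower bound. When the dimension is unrestricted, the deterministic LO complexity of (1.1) is therefore

$$\Theta\Big(\min\Big\{\Big(\frac{LD^2}{\epsilon}\Big)^2,\ \kappa\,\frac{LD^2}{\epsilon}\Big\}\Big). \tag{1.5}$$

Finally, we answer Hough's question for (1.4) itself by proving rates on every compact convex set. Together with a lower bound of Daskalakis and Pan [6], these results separate the two methods: OexCG has a dimension-free polynomial rate, whereas (1.4) does not.

As far as we know, neither (1.5) nor any rate for (1.4) under (1.2) alone was available before.

Section 2 develops OexCG, for monotone operators in Subsection 2.1 and for strongly monotone ones in Subsection 2.2. Section 3 contains the lower bound. Section 4 analyzes (1.4), and Section 5 lists some remaining questions.

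## 2. Output-extrapolated conditional gradient method

### 2.1. Monotone operators

The output of our method is a convex combination $\hat x=\sum_{k=1}^{N+1}a_kz_k$ of search points $z_k\in X$, with positive weights fixed in advance. Set $a_0=\beta_0=0$ and $m_k:=\sum_{l=k}^{N+1}a_l$. For $1\le k\le N$, define

$$\beta_k:=\frac{a_k}{m_k},\qquad w_k:=\frac{a_k}{m_{k+1}},\qquad \lambda_k:=\frac{\beta_{k-1}}{w_k},\qquad \tau_k:=3Lm_{k+1}. \tag{2.1}$$

---

**Algorithm 1: Output-extrapolated Conditional Gradient (OexCG)**

Choose $x_0\in X$, weights $a_1,\dots,a_{N+1}>0$ summing to one, and positive integers $t_1,\dots,t_N$. Put $z_0=x_{-1}=x_0$.

**for** $k=1,\dots,N$ **do**

$$\tilde F_k=F(x_{k-1})+\lambda_k[F(x_{k-1})-F(x_{k-2})], \tag{2.2}$$

$$z_k=\mathrm{CG}(\tilde F_k,z_{k-1},\tau_k,t_k), \tag{2.3}$$

$$x_k=x_{k-1}+m_k(z_k-z_{k-1}). \tag{2.4}$$

**end for**

Set $z_{N+1}=\mathrm{LO}(F(x_N))$ and return $\hat x=x_N+a_{N+1}(z_{N+1}-z_N)$.

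**Procedure** $\mathrm{CG}(c,z,\tau,t)$. Let $\phi(\xi)=\langle c,\xi\rangle+\frac\tau2\|\xi-z\|^2$ and $\xi_0=z$. For $i=0,\dots,4t-1$, compute $p_i=\mathrm{LO}(\nabla\phi(\xi_i))$ and $g_i=\langle\nabla\phi(\xi_i),\xi_i-p_i\rangle$, and let $\xi_{i+1}$ minimize $\phi$ on $[\xi_i,p_i]$. Return a point $\xi_i$ with the smallest $g_i$.

---

The method stores a constant number of vectors, evaluates $F$ at $N+1$ points, and makes $1+4\sum_kt_k$ LO calls. Induction on (2.4) gives

$$x_k=\sum_{l<k}a_lz_l+m_kz_k\in X\quad(1\le k\le N),\qquad \hat x=\sum_{l=1}^{N+1}a_lz_l. \tag{2.5}$$

Thus $x_k$ is the point that would be returned if all later search points were equal to $z_k$. CoexCG takes its gradients at the running average of the past search points. OexCG instead moves that average toward the latest point, by the total weight that remains to be assigned.

Step (2.2) is the operator form of the extrapolation in [21], and it appears with projections in [19, 23]. The inner loop (2.3) follows conditional gradient sliding [22], as does the related scheme in [14]. The new ingredient is (2.4). It confines $x_k$ to the shrinking copies $\sum_{l<k}a_lz_l+m_kX$ of $X$, on which linear optimization costs the same as on $X$. Contracted sets are used for convex minimization in [9].

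We first recall the standard guarantee for the inner loop (cf. [16, 22]).

**Lemma 2.1.** *For all $z\in X$,* $\ \langle\tilde F_k+\tau_k(z_k-z_{k-1}),z_k-z\rangle\le\tau_kD^2/t_k$.

*Proof.* Consider $\mathrm{CG}(c,z,\tau,t)$, and let $C=\tau D^2$ and $h_i=\phi(\xi_i)-\min_X\phi$. We have $g_i\ge h_i$ and

$$h_{i+1}\le h_i-\gamma g_i+\gamma^2C/2,\qquad\forall\gamma\in[0,1].$$

Taking $\gamma=2/(i+2)$ gives $h_i\le2C/(i+2)$ for $i\ge1$ by induction, so $h_{2t}<C/t$. Suppose that every $g_i$ exceeds $C/t$. Taking $\gamma=1/t$ then shows that each of the last $2t$ steps decreases $h_i$ by more than $C/(2t^2)$. This gives $h_{4t}<0$, a contradiction. ∎

The analysis compares each search point with the average of the present and future ones. Define

$$u_k:=\frac1{m_k}\sum_{l=k}^{N+1}a_lz_l,\qquad y_k:=z_k-u_k,\qquad v_k:=z_k-u_{k+1},\qquad d_k:=z_k-z_{k-1},$$

with $d_0=0$. Then $u_1=\hat x$, $u_{N+1}=z_{N+1}$ and $\|v_k\|\le D$. From (2.5) and $u_k=\beta_kz_k+(1-\beta_k)u_{k+1}$, we obtain for $1\le k\le N$

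$$x_k-\hat x=m_ky_k,\qquad y_k=(1-\beta_k)v_k=v_{k-1}+d_k,\qquad w_ky_k=\beta_kv_k=u_k-u_{k+1}. \tag{2.6}$$

Telescoping over tail averages is familiar from last-iterate analyses of subgradient methods [7, 26]. Here it transfers the gap at $\hat x$ to the points where $F$ was evaluated.

**Lemma 2.2.** *We have*

$$G(\hat x)\le\sum_{k=1}^N\Big[w_k\langle F(x_k),y_k\rangle-\mu a_k(1-\beta_k)\|v_k\|^2\Big]+La_{N+1}D^2 .$$

*Proof.* By (2.6), $\hat x-z_{N+1}=\sum_{k=1}^Nw_ky_k$. Hence, for $s\in X$,

$$\langle F(\hat x),\hat x-s\rangle=\sum_{k=1}^Nw_k\langle F(\hat x),y_k\rangle+\langle F(\hat x),z_{N+1}-s\rangle .$$

By the choice of $z_{N+1}$, the last term is at most $\langle F(\hat x)-F(x_N),z_{N+1}-s\rangle\le La_{N+1}D^2$. Since $x_k-\hat x=m_ky_k$, (1.2) gives

$$\langle F(\hat x),y_k\rangle\le\langle F(x_k),y_k\rangle-\mu m_k\|y_k\|^2.$$

It remains to note that $w_km_k\|y_k\|^2=a_k(1-\beta_k)\|v_k\|^2$. ∎

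The next recursion shows that the prediction errors telescope even though the comparison point $u_k$ moves.

**Proposition 2.3.** *Let $\Delta_k:=F(x_k)-F(x_{k-1})$. For $1\le k\le N$,*

$$\begin{aligned}w_k\langle F(x_k),y_k\rangle\le{}&\tfrac{3La_k}{2}\big[\|v_{k-1}\|^2-(1-\beta_k)^2\|v_k\|^2-\|d_k\|^2\big]+\tfrac{3La_kD^2}{t_k}\\&+\beta_k\langle\Delta_k,v_k\rangle-\beta_{k-1}\langle\Delta_{k-1},v_{k-1}\rangle+La_{k-1}\|d_{k-1}\|\|d_k\|.\end{aligned}$$

*Proof.* Apply Lemma 2.1 with $z=u_k$ and use $v_{k-1}=y_k-d_k$ to get

$$\langle\tilde F_k,y_k\rangle\le\tfrac{\tau_k}2\big[\|v_{k-1}\|^2-\|y_k\|^2-\|d_k\|^2\big]+\tfrac{\tau_kD^2}{t_k}.$$

Multiplying by $w_k$ produces the first line of the bound, because $w_k\tau_k=3La_k$ and $y_k=(1-\beta_k)v_k$.

Next, $F(x_k)-\tilde F_k=\Delta_k-\lambda_k\Delta_{k-1}$ and $w_k\lambda_k=\beta_{k-1}$. Hence (2.6) gives

$$w_k\langle F(x_k)-\tilde F_k,y_k\rangle=\beta_k\langle\Delta_k,v_k\rangle-\beta_{k-1}\langle\Delta_{k-1},v_{k-1}+d_k\rangle .$$

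Finally, (1.2) and (2.4) imply

$$\beta_k\|\Delta_k\|\le L\beta_km_k\|d_k\|=La_k\|d_k\|. \tag{2.7}$$

Applying (2.7) with index $k-1$ bounds the term containing $d_k$. For $k=1$ this term is zero. ∎

Summing the recursion yields a bound for general weights.

**Theorem 2.4.** *Suppose that $a_{k-1}\le2a_k$ for $2\le k\le N$, and let*

$$c_k:=\Big[a_{k+1}-(1-\beta_k)^2a_k-\tfrac{2\mu}{3L}(1-\beta_k)a_k\Big]_+ ,$$

*where $[\cdot]_+:=\max\{\cdot,0\}$. Then*

$$G(\hat x)\le LD^2\Big[\tfrac32a_1+a_N+a_{N+1}+\tfrac32\sum_{k=1}^{N-1}c_k+3\sum_{k=1}^N\frac{a_k}{t_k}\Big]. \tag{2.8}$$

*Proof.* Substitute Proposition 2.3 into Lemma 2.2. The inner products with $\Delta_k$ telescope to $\beta_N\langle\Delta_N,v_N\rangle$, which is at most $La_ND^2$ by (2.7). Young's inequality and the assumption on the weights give

$$\sum_{k=1}^NLa_{k-1}\|d_{k-1}\|\|d_k\|\le\sum_{k=1}^N\tfrac L2(a_{k-1}+a_k)\|d_k\|^2\le\sum_{k=1}^N\tfrac{3La_k}2\|d_k\|^2 ,$$

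so the terms in $d_k$ have a nonpositive sum. The coefficient of $\|v_0\|^2$ is $\frac32La_1$. That of $\|v_k\|^2$ is at most $\frac32Lc_k$ for $1\le k<N$, and is nonpositive for $k=N$. The result follows from $\|v_k\|\le D$. ∎

For monotone operators we let the weights decrease linearly.

**Corollary 2.5.** *Let $S=(N+1)(N+2)/2$, $a_k=(N+2-k)/S$ and $t_k=N+2-k$. Then OexCG evaluates $F$ at $N+1$ points, makes fewer than $2(N+2)^2$ LO calls, and returns $\hat x\in X$ with*

$$G(\hat x)\le\frac{21LD^2}{N+2}.$$

*Proof.* Put $j=N+2-k$. Then $m_k=j(j+1)/(2S)$ and $\beta_k=2/(j+1)$, and the assumption of Theorem 2.4 holds. Since $a_{k+1}\le a_k$, we have $c_k\le2\beta_ka_k\le4/S$. The bracket in (2.8) is therefore at most

$$\frac{\frac32(N+1)+3+6(N-1)+3N}{S}\le\frac{21}{N+2}.$$

The number of LO calls is $1+4(S-1)$. ∎

Three comments on this result follow. Firstly, the parameters depend only on $L$ and $N$. Since $G$ is computable, one may double $N$ until the gap is small enough, at the cost of a constant factor. Secondly, $G$ dominates the duality gap of a convex–concave problem. The $O(1/\epsilon)$ count of operator evaluations therefore matches the lower bound for saddle point problems over Euclidean balls [24], which holds even with projections. Thirdly, the inner errors enter (2.8) linearly, which is what avoids the loss incurred by converting a weak gap.

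### 2.2. Strongly monotone operators

When $\mu>0$, all the terms $c_k$ can be made to vanish. We use weights that first grow and then decay geometrically, and we spend most of the LO calls where the weights are large.

**Corollary 2.6.** *Let $\mu>0$ and $0<\epsilon\le LD^2$. Set*

$$\omega=\frac1{8\kappa},\qquad q=1-\omega,\qquad K=\Big\lceil\frac1\omega\ln\frac{4LD^2}\epsilon\Big\rceil,\qquad N=2K+1 .$$

*For $k\ge1$ let $b_k=q^{|k-K-1|}/Z$, where $Z$ is chosen so that $\sum_{k\ge1}b_k=1$. Take*

$$a_k=b_k,\quad t_k=\Big\lceil\frac{24LD^2}{\epsilon}\,q^{|k-K-1|/2}\Big\rceil\quad(k\le N),\qquad a_{N+1}=\sum_{k>N}b_k .$$

*Then $G(\hat x)\le\epsilon$. The method uses $O(\kappa\ln(4LD^2/\epsilon))$ evaluations of $F$ and $O(\kappa LD^2/\epsilon)$ LO calls.*

*Proof.* We have $Z\ge1/\omega$, $q\ge7/8$ and $qb_k\le b_{k+1}\le b_k/q$. Hence the assumption of Theorem 2.4 holds. Moreover $m_k\ge a_k/\omega$, so $\beta_k\le\omega$ for $k\le N$. For $k<N$,

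$$c_k\le a_k\Big[\frac1q-q^2-\frac{16\omega q}3\Big]_+\le a_k\omega\Big[\frac3q-\frac{16q}3\Big]_+=0 .$$

Also $a_1=a_N\le\omega q^K$ and $a_{N+1}\le q^K$. The first three terms in the bracket of (2.8) thus sum to at most $2q^K\le\epsilon/(2LD^2)$. Finally,

$$\sum_{k=1}^Nq^{|k-K-1|/2}\le\frac2{1-\sqrt q}\le\frac4\omega .$$

This gives both $3\sum_ka_k/t_k\le\epsilon/(2LD^2)$ and $\sum_kt_k\le N+96LD^2/(\omega\epsilon)$. ∎

Since $\mu\|\hat x-x^*\|^2\le G(\hat x)$, the gap also certifies the distance to the solution.

## 3. Lower complexity bound

We now show that the LO counts of Section 2 cannot be improved, even if $F$ is affine and fully known. The construction adapts the simplex instances of [16, 20]. A method receives $F$ and a point $x_0\in X$, and learns about $X$ only through LO calls.

**Theorem 3.1.** *Let $L,D>0$, $\mu\in[0,L]$, $T\ge1$ and $n=4T+8$. For every deterministic method making at most $T$ LO calls, there is an instance of (1.1)–(1.2) in $\mathbb R^n$, with $X$ of diameter $D$, on which the output $x$ is infeasible or satisfies*

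$$G(x)\ge\frac{LD^2}{24}\min\Big\{\frac1{\sqrt{T+1}},\ \frac{\kappa}{T+1}\Big\}.$$

*Proof.* Write $x=(u,v)$ with $u,v\in\mathbb R^{2T+4}$. Let $r=D/\sqrt6$ and $\nu=\sqrt{L^2-\mu^2}$, and put

$$F(u,v)=(\mu u+\nu v,\ \mu v-\nu u),\qquad X=r\operatorname{conv}\{e_0,\dots,e_{T+1}\}\times\{v:\|v\|\le r\}.$$

The orthonormal vectors $e_i$ are chosen below. Then (1.2) holds and $X$ has diameter $D$.

Fix $e_0$ and take $x_0=(re_0,0)$. We may assume that the method makes exactly $T$ calls. Let $c_t$ be the first block of its $t$th query. Choose $e_t$ orthogonal to $e_0,\dots,e_{t-1}$ and $c_1,\dots,c_t$. In the first block, answer with a point $re_i$, $i\le t$, that minimizes $\langle c_t,e_i\rangle$. In the second block, answer exactly.

When the method returns $(u,v)$, choose $e_{T+1}$ orthogonal to $u$, $v$, and all earlier $e_i$ and $c_t$. Every answer is valid for the final set, because $\langle c_t,e_l\rangle=0$ for all $l\ge t$.

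If the output is feasible, then $u\in r\operatorname{conv}\{e_0,\dots,e_T\}$, so $\sigma:=\|u\|\ge r/\sqrt{T+1}$. Using $re_{T+1}$ as the first block of $s$ in (1.3) gives

$$G(u,v)\ge\mu\sigma^2+\mu\|v\|^2+r\|\mu v-\nu u\|.$$

If $\mu\|v\|>\nu\sigma/2$, the right side is at least $\mu\sigma^2+\nu^2\sigma^2/(4\mu)\ge L^2\sigma^2/(4\mu)$. Otherwise it is at least $\mu\sigma^2+r\nu\sigma/2$. This is at least $Lr\sigma/4$ when $\nu\ge L/2$, and at least $3L^2\sigma^2/(4\mu)$ when $\nu<L/2$. In every case $G\ge\frac L4\min\{r\sigma,\kappa\sigma^2\}$, which proves the claim. ∎

Theorem 3.1 and Corollaries 2.5 and 2.6 establish (1.5) for all $\epsilon\le LD^2/48$.

## 4. Conditional gradient method without extrapolation

This section analyzes (1.4) with arbitrary tie-breaking, assuming only $\mu\ge0$. The cross terms that cancel in Proposition 2.3 now accumulate, so we control them over blocks of iterations.

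By scaling, we take $L=D=1$ in the proofs. Let

$$F_k:=F(x_k),\qquad R_k:=kG(x_k),\qquad \bar s_{ij}:=\frac1{j-i}\sum_{l=i}^{j-1}s_l .$$

For $0\le i<j$, (1.4) gives

$$x_j-x_i=\tfrac{j-i}j(\bar s_{ij}-x_i),\qquad \|F_j-F_i\|\le\tfrac{j-i}j. \tag{4.1}$$

For $i\le l<j$, the optimality of $s_l$ gives $\langle F_j,s_l-s_j\rangle\le\langle F_j-F_l,s_l-s_j\rangle\le(j-i)/j$. Averaging over $l$ yields

$$\langle F_j,\bar s_{ij}-s_j\rangle\le\tfrac{j-i}j. \tag{4.2}$$

**Lemma 4.1.** *For $0\le i<j$ and $b\in X$,*

$$R_j-R_i\le i\langle F_j-F_i,\bar s_{ij}-b\rangle+i\langle F_j,b-s_j\rangle+\tfrac{(j-i)^2}j. \tag{4.3}$$

*In particular, $R_j-R_i\le j-i$.*

*Proof.* We have $R_j=i\langle F_j,x_i-s_j\rangle+(j-i)\langle F_j,\bar s_{ij}-s_j\rangle$, and (4.2) bounds the second term. For the first, write

$$\langle F_j,x_i-s_j\rangle=\langle F_i,x_i-b\rangle+\langle F_j-F_i,x_i-\bar s_{ij}\rangle+\langle F_j-F_i,\bar s_{ij}-b\rangle+\langle F_j,b-s_j\rangle .$$

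The first term on the right is at most $G(x_i)$. The second is nonpositive by (4.1) and monotonicity. This proves (4.3). The last claim follows by taking $b=s_j$ and using (4.1). ∎

### 4.1. Fixed dimension

Robinson's proof for matrix games [25] is an induction on the number of pure strategies in use. We replace this number by a volume.

Let $\mathbb B$ be the unit ball, and let $W(A,h):=\max_{a,a'\in A}\langle h,a-a'\rangle$. We use two facts about convex bodies $A\subseteq S\subseteq\mathbb R^n$. If $c_A$ is the centroid of $A$, then

$$\max_{a\in A}\langle h,a-c_A\rangle\ge\frac{W(A,h)}{n+1},\qquad W(A,h)\ge\frac{\operatorname{vol}A}{n\operatorname{vol}S}\,W(S,h). \tag{4.4}$$

The first is the Minkowski–Radon inequality [28]. For the second, let $\|h\|=1$ and let $\sigma$ be the largest $(n-1)$-dimensional volume of a section of $S$ orthogonal to $h$. Then $\operatorname{vol}A\le\sigma W(A,h)$. Also $\operatorname{vol}S\ge\sigma W(S,h)/n$, because $S$ contains two cones over that section whose heights sum to $W(S,h)$.

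**Theorem 4.2.** *For all $k\ge1$, the iterates (1.4) satisfy*

$$G(x_k)\le54\,n^32^n\,LD^2\,k^{-1/(6n+5)} .$$

*Proof.* Let $\eta=2^nk^{-1/(6n+5)}$. Since $G(x_k)\le1$ by Lemma 4.1, we may assume that $\eta\le1/(2n)$. Put $Q=\lceil2^n\eta^{-3}\rceil$. For an integer interval $I=[i,j]$, define

$$|I|=j-i,\qquad g(I)=R_j-R_i,\qquad S_I=\operatorname{conv}\{s_i,\dots,s_j\}+\eta^2\mathbb B .$$

Call $I$ admissible if $i\ge1$ and $|I|\le\eta i$. Subintervals of admissible intervals are admissible.

*Claim.* If $I$ is admissible, $|I|=Q^m$ and $\operatorname{vol}S_I<\eta^{-m}\operatorname{vol}(\eta^2\mathbb B)$, then $g(I)\le17n^2m\eta|I|$.

We argue by induction on $m$. For $m=0$ no interval satisfies the hypothesis. For $m\ge1$, split $I$ into $Q$ consecutive pieces of length $r=Q^{m-1}$. Call a piece $J$ *full* if $\operatorname{vol}S_J>\eta\operatorname{vol}S_I$. The induction hypothesis applies to every piece that is not full. Define the *core* of a full piece $J$ as the image of $S_J$ under the homothety of ratio $1/2$ about its centroid.

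Scan the pieces from left to right. On reaching a full piece $J$, let $J'$ be the last full piece whose core meets that of $J$, possibly $J$ itself. Merge all pieces from $J$ to $J'$ into one *run*, and resume the scan after $J'$. The first pieces of different runs have disjoint cores. These cores lie in $S_I$, and each has volume greater than $2^{-n}\eta\operatorname{vol}S_I$. Hence there are at most $2^n/\eta$ runs.

Consider a run $[i,j]$ with first piece $J$ and last piece $J'$. Put $h=i(F_i-F_j)$, so that $\|h\|\le j-i$. For $l\in J$ and $l'\in J'$, the optimality of $s_l$ and $s_{l'}$, together with (4.1), gives

$$\langle h,s_l-s_{l'}\rangle\le i\|F_i-F_l\|+i\|F_{l'}-F_j\|\le2r .$$

Consequently $\langle h,a-a'\rangle\le2r+2\eta^2(j-i)$ for all $a\in S_J$ and $a'\in S_{J'}$.

Take $a'$ in the intersection of the two cores. Since $a'$ lies in the core of $J$, (4.4) yields

$$\max_{a\in S_J}\langle h,a-a'\rangle\ge\frac{W(S_J,h)}{2(n+1)}\ge\frac{\eta\,W(S_I,h)}{2n(n+1)} .$$

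It follows that $W(S_I,h)\le8n^2[r/\eta+\eta(j-i)]$. By (4.3) with $b=s_j$ and admissibility,

$$g([i,j])\le W(S_I,h)+\eta(j-i).$$

The runs together therefore contribute at most

$$8n^2\big[2^nr/\eta^2+\eta|I|\big]+\eta|I|\le17n^2\eta|I|$$

to $g(I)$. The pieces outside the runs are not full, and they contribute at most $17n^2(m-1)\eta|I|$. This proves the claim.

Every interval satisfies the volume hypothesis with $m=2n+1$, since $\operatorname{vol}S_I\le(1+\eta^2)^n\operatorname{vol}\mathbb B<\eta^{-1}\operatorname{vol}\mathbb B$. Moreover,

$$Q^{2n+1}\le(2^{n+1}\eta^{-3})^{2n+1}\le\eta^2k .$$

In particular $i_0:=\lceil\eta k\rceil\le2\eta k$. Split $[i_0,k]$ into intervals of length $Q^{2n+1}$, all of which are admissible, and one shorter remainder. Apply the claim to the former, and Lemma 4.1 to the remainder and to $[0,i_0]$. This gives

$$R_k\le2\eta k+17n^2(2n+1)\eta k+\eta^2k\le54n^3\eta k .\qquad ∎$$

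The order $1/n$ of the exponent is optimal. Daskalakis and Pan [6] proved that fictitious play on the $p\times p$ identity matrix, with suitable tie-breaking, has duality gap $\Omega(k^{-1/p})$. This is (1.4) started at the uniform strategies, with $n=2p$, $L=1$ and $D=2$, and there the duality gap equals $G$. In particular, no polynomial rate for (1.4) can hold uniformly in the dimension.

### 4.2. Arbitrary dimension

A slower rate does hold uniformly. The reason is that, at some block length, the average of the LO outputs over a block is a good prediction of their average over its final portion. We locate that length through a square function estimate of the kind used for ergodic averages [17].

**Theorem 4.3.** *There is an absolute constant $C$ such that, in every dimension and for all $k\ge3$, the iterates (1.4) satisfy*

$$G(x_k)\le C\,LD^2\sqrt{\frac{\ln\ln k}{\ln k}} .$$

*Proof.* Let $A_r(j):=\bar s_{j-r,j}$, and let $1\le\rho\le r\le j\le k$. Apply (4.3) with $i=j-r$ and $b=A_\rho(j)$. By (4.1) and (4.2),

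$$R_j-R_{j-r}\le r\|A_r(j)-A_\rho(j)\|+\rho+r^2/j .$$

Sum over $j=r,\dots,k$. The left side becomes $\sum_{j=k-r+1}^kR_j-\sum_{j=0}^{r-1}R_j$, which is at least $rR_k-2r^2$ by Lemma 4.1. Dividing by $rk$ gives

$$G(x_k)\le\frac1k\sum_{j=r}^k\|A_r(j)-A_\rho(j)\|+\frac\rho r+\frac{r(3+\ln k)}k. \tag{4.5}$$

Let $\xi_l=s_l-s_0$ for $0\le l<k$ and $\xi_l=0$ otherwise, so that $\sum_l\|\xi_l\|^2\le k$. For $r\le j\le k$, the vector $A_r(j)-s_0$ is a convolution of $\xi$ whose Fourier multiplier is

$$\varphi_r(\theta)=\frac1r\sum_{l=1}^re^{-\mathrm il\theta},\qquad|\theta|\le\pi .$$

We have $|\varphi_r-1|\le r|\theta|$ and $|\varphi_r|\le\min\{1,\pi/(r|\theta|)\}$. Hence, for an integer $Q\ge2$ and $m\ge1$,

$$|\varphi_{Q^m}-\varphi_{Q^{m-1}}|\le\min\Big\{2Q^m|\theta|,\ 2,\ \frac{2\pi}{Q^{m-1}|\theta|}\Big\}.$$

Use the first bound when $Q^m|\theta|\le1$, the third when $Q^{m-1}|\theta|>1$, and the second for the at most one remaining index. The squares then sum over $m$ to at most $\frac{16}3+4+\frac{16\pi^2}3<64$.

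By Parseval's identity, for any $M\ge1$ with $Q^M\le\sqrt k$, there is an $m\le M$ such that $r=Q^m$ and $\rho=Q^{m-1}$ satisfy

$$\sum_{j=r}^k\|A_r(j)-A_\rho(j)\|^2\le\frac{64k}M .$$

The Cauchy–Schwarz inequality and (4.5) now give

$$G(x_k)\le\frac8{\sqrt M}+\frac1Q+\frac{3+\ln k}{\sqrt k}.$$

Choose $Q=\lceil\ln k\rceil$ and $M=\lfloor\ln k/(2\ln Q)\rfloor$. The finitely many $k$ for which $M=0$ are covered by $G(x_k)\le1$. ∎

## 5. Concluding Remarks

We have determined the deterministic LO complexity of Lipschitz monotone and strongly monotone VIs over general convex sets, in terms of the Frank–Wolfe gap. The optimal method combines the operator form of the extrapolation in [21] with predictions of the final output. We have also shown that Hammond's method has a rate on every compact convex set, with an exponent of order $1/n$ in fixed dimension.

Some questions remain. We do not know whether the logarithmic rate of Theorem 4.3 is tight, or how much strong monotonicity improves the dimension-free rate of (1.4). Theorem 3.1 covers deterministic methods only. It would also be useful to have a version of OexCG whose weights do not depend on $N$ and which needs no restarts.
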